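\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Cb}{\overline{C}_{\gamma,d}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Iin}{I^{\mathrm{in}}}
\newcommand{\Iout}{I^{\mathrm{out}}}

\title{On the critical moments of subcritical Gaussian multiplicative chaos: a proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keating and Wong showed that the moment of order $2d/\gamma^2$ of a mollified subcritical Gaussian multiplicative chaos (GMC) in dimension $d\le 2$ grows like an explicit multiple of $\log(1/\epsilon)$. We give a short proof of their theorem. Exact scaling expresses the gain in a rooted moment, when $\epsilon$ is halved, as the expectation of a uniformly integrable quantity. The gains therefore converge, and their sum produces the logarithm. The same expectation determines the residue of the moments of the limiting chaos, which identifies the constant. The argument needs neither a radial decomposition of the field nor any analysis of Brownian paths.
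\end{abstract}

\section{Introduction}

\subsection{Moments of moments and multiplicative chaos}
Let $P_N(\theta)$ be the characteristic polynomial, on the unit circle, of an $N\times N$ Haar-distributed unitary matrix. Fyodorov and Keating \cite{FK2014} predicted that the growth exponent of
\[
\EE\left[\left(\frac1{2\pi}\int_0^{2\pi}|P_N(\theta)|^{2s}d\theta\right)^k\right]
\]
changes across the curve $ks^2=1$. For $0<s<1$ the normalised measures $|P_N(\theta)|^{2s}d\theta$ converge to a GMC with parameter $\gamma=\sqrt2 s$ \cite{We2015,NSW2020}, and $k=1/s^2$ is the first order at which this limit has an infinite moment. This raises the question of how fast the critical moment of a regularised GMC diverges.

Keating and Wong \cite{KW2022} answered it in dimensions one and two. They deduced $N\log N$ asymptotics for unitary matrices when $k\ge2$ is an integer, and conjectured them for all $k>1$. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN2026} recently proved the conjecture for every circular beta ensemble, using orthogonal polynomials on the unit circle. For Mandelbrot cascades, the order of growth of critical moments was studied in \cite{HQW2023}. This note concerns the Gaussian theorem, of which we know no proof other than the original one.

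\subsection{Setting and main result}
Let $d\le2$, let $D\subset\RR^d$ be bounded and open, and let $X$ be a centred Gaussian field on $D$ with
\begin{equation}\label{eq:LGF}
\EE[X(x)X(y)]=-\log|x-y|+f(x,y),
\end{equation}
where $f$ is continuous on $\overline D\times\overline D$. Fix $\gamma\in(0,\sqrt{2d})$ and put
\[
p=\frac{2d}{\gamma^2},\qquad q=p-1>0.
\]
Given $\nu\in C_c^\infty(\RR^d)$ with $\nu\ge0$ and $\int\nu=1$, set $\nu_\epsilon=\epsilon^{-d}\nu(\cdot/\epsilon)$, $X_\epsilon=X*\nu_\epsilon$ and
\[
M_\epsilon(dx)=e^{\gamma X_\epsilon(x)-\frac{\gamma^2}2\EE[X_\epsilon(x)^2]}dx,\qquad x\in D.
\]
To define the convolution near $\partial D$ we extend $X$ by zero.\footnote{One may instead assume that $X$ is given, with a covariance of the same form, on a neighbourhood of $\overline D$. Near $\partial D$ we use only the upper bound \eqref{eq:upper}, which holds under both conventions.} We write $M_\epsilon(g)=\int_D g\,dM_\epsilon$.

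\begin{theorem}[Keating--Wong \cite{KW2022}]\label{theo:main}
For every continuous $g\ge0$ on $\overline D$,
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0^+}\frac{\EE[M_\epsilon(g)^p]}{\log(1/\epsilon)}
=\frac{\gamma^2}2\,q^2\,\Cb\int_D e^{dqf(u,u)}g(u)^p\,du.
\end{equation}
Here $\Cb$ is the reflection coefficient: with $\ell(x)=\Gamma(x)/\Gamma(1-x)$,
\begin{equation}\label{eq:C}
\overline C_{\gamma,1}=\frac{(2\pi)^q}{(1-\frac{\gamma^2}2)\Gamma(1-\frac{\gamma^2}2)^p},
\qquad
\overline C_{\gamma,2}=-\frac{\big(\pi\ell(\frac{\gamma^2}4)\big)^q}{q}\,
\frac{\Gamma(\frac{\gamma^2}4-1)}{\Gamma(1-\frac{\gamma^2}4)\Gamma(q)}.
\end{equation}
\end{theorem}

Our estimates also give a short proof of the extension to other regularisations obtained in \cite{KW2022}.

\begin{corollary}\label{cor:main}
Formula \eqref{eq:main} holds for any family $(X_\epsilon)$ of continuous centred Gaussian fields on $D$ whose covariances $K_\epsilon$ satisfy the following as $\epsilon\to0^+$:
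\begin{itemize}
\item[(a)] $\sup_{x,y}\big|K_\epsilon(x,y)+\log(|x-y|\vee\epsilon)\big|=O(1)$;
\item[(b)] $\sup_{|x-y|\ge\epsilon^{1-\delta}}\big|K_\epsilon(x,y)-\EE[X(x)X(y)]\big|\to0$ for each $\delta>0$.
\end{itemize}
\end{corollary}

\subsection{Main idea}
The Cameron--Martin theorem and Gaussian comparison reduce the problem to the $q$-th moment of a single random variable $Y_\epsilon$. This is the mass of a ball, for the field with covariance exactly $-\log|x-y|$, weighted by a regularisation of $|x|^{-\gamma^2}$. We take this reduction from \cite{KW2022}; it originates in the work on tails in \cite{RV2019,Won2020}.

The main difficulty is the asymptotics of $\EE[Y_\epsilon^q]$. In \cite{KW2022} one separates the radial part of the field, applies Williams' path decomposition and time reversal, and estimates functionals of conditioned Brownian motion in three ranges of the maximum. We replace all of this by two identities. Let $Y'_\epsilon$ be the mass of the concentric ball of half the radius, and put $\Delta(\epsilon,s)=\EE[Y_\epsilon^s-(Y'_\epsilon)^s]$. Scaling gives
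\begin{equation}\label{eq:two}
\Delta(\epsilon,q)=\EE[Y_\epsilon^q]-\EE[Y_{2\epsilon}^q],
\qquad
\Delta(0,s)=\Big(1-2^{-\frac{\gamma^2}2s(q-s)}\Big)\EE[Y_0^s]\quad(0<s<q).
\end{equation}
Although $\EE[Y_0^q]$ is infinite, the divergence cancels in the difference, and $\Delta$ is continuous at $(0,q)$. The first identity then gives logarithmic growth, and the second gives the constant.

Expectations of such differences are familiar from Goldie's implicit renewal theorem \cite{Go1991}. Barral and Jin \cite{BJ2014} combined this method with exact scaling to find the tail of a one-dimensional chaos, and Wong \cite{Won2020} applied it to $Y_0$. For perpetuities, the link between Goldie's constant and the linear growth of the critical moment is known; see \cite{BDZ2016}. The relation between \eqref{eq:main} and the pole of the moments of the limiting chaos was observed in \cite[Appendix B]{KW2022}, where both sides are computed by path decomposition. Our contribution is to obtain Theorem \ref{theo:main} directly from \eqref{eq:two}.

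\paragraph{Organisation of the paper.} Section \ref{sec:prelim} recalls standard facts and two elementary inequalities. Section \ref{sec:proofs} treats the exact field and then proves Theorem \ref{theo:main} and Corollary \ref{cor:main}. As in \cite{KW2022}, the closed form \eqref{eq:C} comes from published integrability results. Appendix \ref{app:residue}, which is optional, obtains it from exact moment formulae alone.

\section{Preliminaries}\label{sec:prelim}
We write $B_r=B(0,r)$, and $|S|$ for Lebesgue measure. Constants $C$ may change from line to line but never depend on $\epsilon$.

\subsection{Gaussian processes}
Let $G$ be a continuous centred Gaussian field with bounded covariance $K$ on a bounded Borel set, and write $M_G(dx)=e^{\gamma G(x)-\frac{\gamma^2}2K(x,x)}dx$. Let $h\ge0$ be bounded and measurable, and let $s>0$.

\begin{lemma}[Cameron--Martin]\label{lem:CM}
Weighting the law of $G$ by $e^{\gamma G(u)-\frac{\gamma^2}2K(u,u)}$ shifts $G$ by $\gamma K(u,\cdot)$. In particular,
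\[
\EE[M_G(h)^{s+1}]=\int h(u)\,\EE\left[\left(\int h(x)e^{\gamma^2K(u,x)}M_G(dx)\right)^s\right]du.
\]
\end{lemma}

\begin{lemma}[Kahane]\label{lem:Kahane}
Let $G'$ be another such field, with covariance $K'$, and let $c\in\RR$. If $K\le K'+c$ and $s\ge1$, then
\[
\EE[M_G(h)^s]\le e^{\frac{\gamma^2}2s(s-1)c}\,\EE[M_{G'}(h)^s],
\]
and the reverse inequality holds for $s\le1$. Hence, if $|K-K'-c|\le\delta$, then
\[
\EE[M_G(h)^s]=e^{\frac{\gamma^2}2s(s-1)(c+\theta\delta)}\,\EE[M_{G'}(h)^s]\qquad\text{for some }|\theta|\le1.
\]
\end{lemma}

\begin{proof}
The case $c=0$ is Kahane's convexity inequality \cite{Kah1985}. In general, add an independent centred Gaussian variable of variance $|c|$ to $G'$ if $c>0$, and to $G$ if $c<0$. This multiplies the corresponding moment by $e^{\frac{\gamma^2}2s(s-1)|c|}$.
\end{proof}

\subsection{Gaussian multiplicative chaos}
The following facts are standard; see \cite{RoV2010,Be2017} and \cite[Chapter 3]{BP}.

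\begin{lemma}\label{lem:GMC}
Let $S\subset D$ be compact. There is a random measure $M_0$ with intensity $dx$ such that $M_\epsilon(h)\to M_0(h)$ in probability for every bounded measurable $h$ vanishing outside $S$. Moreover, $\sup_{0\le\epsilon\le1}\EE[M_\epsilon(S)^s]<\infty$ for $0<s<p$.
\end{lemma}

Rescaling $\nu$ changes $\epsilon$ by a constant factor, which does not affect \eqref{eq:main}. We therefore assume that $\nu$ is supported in $B_{1/4}$.

The \emph{exact field} $\Xb$ is the field on $B_1$ with covariance $-\log|x-y|$. For $d=2$ it is the planar free field with zero average on the unit circle, and for $d=1$ it is the restriction of that field to a diameter. Denote its chaos measures by $\Mb_\epsilon$, $0\le\epsilon\le1$. On $B_{3/4}$ the field $\Xb_\epsilon=\Xb*\nu_\epsilon$ has covariance $k_\epsilon(x-y)$, where
\[
k_\epsilon(z)=-\iint\log|z-\epsilon(a-b)|\,\nu(a)\nu(b)\,da\,db.
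\]
This even kernel satisfies
\begin{equation}\label{eq:k}
k_{\lambda\epsilon}(\lambda z)=k_\epsilon(z)-\log\lambda\quad(\lambda>0),
\qquad
\big|k_\epsilon(z)+\log(|z|\vee\epsilon)\big|\le C.
\end{equation}
The bound follows from the identity, because $k_1$ is continuous and $k_1(z)+\log|z|\to0$ as $|z|\to\infty$. For the same reason, $k_\epsilon(z)+\log|z|\to0$ whenever $|z|/\epsilon\to\infty$.

For $0\le\epsilon\le1$ and $0<r\le\frac14$, define
\[
Y_\epsilon(r)=\int_{B_r}e^{\gamma^2k_\epsilon(x)}\Mb_\epsilon(dx),
\qquad Y_\epsilon=Y_\epsilon(\tfrac14),\qquad Y'_\epsilon=Y_\epsilon(\tfrac18).
\]
Thus $Y_0=\int_{B_{1/4}}|x|^{-\gamma^2}\Mb_0(dx)$. The reflection coefficient is the tail constant of this variable: $t^q\,\PP(Y_0>t)\to\Cb$ as $t\to\infty$. See \cite[Section 1.1 and Appendix A]{Won2020} and \cite{RV2019}; the values \eqref{eq:C} are due to \cite{Re2020,KRV2020}. Since $\EE[Y_0^s]=s\int_0^\infty t^{s-1}\PP(Y_0>t)\,dt$, it follows that
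\begin{equation}\label{eq:residue}
\lim_{s\uparrow q}\,(q-s)\,\EE[Y_0^s]=q\,\Cb.
\end{equation}
We use \eqref{eq:residue} only to evaluate a constant whose existence is proved independently below. Appendix \ref{app:residue} derives \eqref{eq:residue} without quoting any tail estimate.

\subsection{Two elementary inequalities}

\begin{lemma}\label{lem:ineq}
Let $0<s\le q$, $a,b\ge0$ and $y=a+b$.
\begin{itemize}
\item[(i)] For $\delta>0$ we have $y^s\le(1+\delta)b^s+C_\delta a^s$, with $C_\delta$ depending only on $\delta$ and $q$.
\item[(ii)] For $0<\eta<\min(q,1/p)$ we have $0\le y^s-b^s\le1+p\,\big(y^{q-\eta}+a^{q/(1-\eta)}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose $\theta>0$ with $(1+\theta)^q=1+\delta$, and consider the cases $a\le\theta b$ and $a>\theta b$.

For (ii), we may assume $y>1$. Since $1-t^s\le p(1-t)$ on $[0,1]$, taking $t=b/y$ gives $y^s-b^s\le p\,ay^{q-1}$. If $a\le y^{1-\eta}$, then $ay^{q-1}\le y^{q-\eta}$. Otherwise $ay^{q-1}\le y^q\le a^{q/(1-\eta)}$.
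\end{proof}

The restriction on $\eta$ ensures that $0<q-\eta<q$ and $q/(1-\eta)<p$.

\section{Main proofs}\label{sec:proofs}

\subsection{The exact field}

\begin{lemma}\label{lem:Y}
Let $0<r\le\frac14$.
\begin{itemize}
\item[(i)] For $0\le\epsilon\le1$, $0<\lambda\le1$ and $s>0$, we have $\EE[Y_{\lambda\epsilon}(\lambda r)^s]=\lambda^{\frac{\gamma^2}2s(q-s)}\,\EE[Y_\epsilon(r)^s]$.
\item[(ii)] For $0<s<q$, we have $\sup_{0\le\epsilon\le1}\EE[Y_\epsilon^s]<\infty$.
\item[(iii)] $Y_\epsilon(r)\to Y_0(r)$ in probability as $\epsilon\to0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\epsilon>0$. By \eqref{eq:k}, the field $\Xb_{\lambda\epsilon}(\lambda\,\cdot)$ has the law of $\Xb_\epsilon+\Na$, where $\Na$ is an independent centred Gaussian variable of variance $-\log\lambda$. A change of variables gives
\begin{equation}\label{eq:scaling}
Y_{\lambda\epsilon}(\lambda r)\overset{d}{=}\lambda^{d-\gamma^2}e^{\gamma\Na-\frac{\gamma^2}2\EE[\Na^2]}\,Y_\epsilon(r).
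\end{equation}
The prefactor has $s$-th moment $\lambda^{s(d-\gamma^2)-\frac{\gamma^2}2s(s-1)}$. This is (i), since $d=\frac{\gamma^2}2(q+1)$.

Next, $B(u,\frac14)\subset B_{1/2}$ for $u\in B_{1/4}$. Lemma \ref{lem:CM} and stationarity therefore give
\[
|B_{1/4}|\,\EE[Y_\epsilon^s]\le\EE[\Mb_\epsilon(B_{1/2})^{s+1}],
\]
and (ii) follows from Lemma \ref{lem:GMC}, because $s+1<p$.

On an annulus $B_r\setminus B_{r'}$ the weights $e^{\gamma^2k_\epsilon}$ converge uniformly, so the integrals over it converge in probability. For the inner ball, (i) and (ii) with $s=q/2$ give
\[
\EE[Y_\epsilon(r')^{q/2}]\le C\,(r')^{\gamma^2q^2/8}\qquad\text{for }0<\epsilon\le r'.
\]
This bound passes to $\epsilon=0$ by Fatou's lemma on annuli and monotone convergence. Letting $r'\to0$ proves (iii). Finally, (iii) extends \eqref{eq:scaling}, and hence (i), to $\epsilon=0$, and Fatou's lemma does the same for (ii).
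\end{proof}

\begin{proposition}\label{prop:exact}
The limit $L=\lim_{s\uparrow q}(q-s)\EE[Y_0^s]$ exists and is finite, and for every $r\in(0,\frac14]$,
\[
\lim_{\epsilon\to0^+}\frac{\EE[Y_\epsilon(r)^q]}{\log(1/\epsilon)}=\frac{\gamma^2}2\,qL.
\]
\end{proposition}

\begin{proof}
Let $A_\epsilon=Y_\epsilon-Y'_\epsilon$ be the mass of the outer annulus. By \eqref{eq:k} we have $A_\epsilon\le C\,\Mb_\epsilon(B_{1/4})$, so the moments of $A_\epsilon$ of any order below $p$ are bounded in $\epsilon$. The same is true of the moments of $Y_\epsilon$ of any order below $q$. By Lemma \ref{lem:ineq}(ii),
\[
0\le Y_\epsilon^s-(Y'_\epsilon)^s\le1+p\,\big(Y_\epsilon^{q-\eta}+A_\epsilon^{q/(1-\eta)}\big)
\qquad(0\le\epsilon\le1,\ 0<s\le q),
\]
and the right-hand side is bounded in $L^{1+\eta'}$ for some $\eta'>0$. These differences are thus uniformly integrable. Together with Lemma \ref{lem:Y}(iii), this shows that $\Delta(\epsilon,s)=\EE[Y_\epsilon^s-(Y'_\epsilon)^s]$ is bounded and that
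\begin{equation}\label{eq:cont}
\Delta(\epsilon,s)\to\kappa:=\Delta(0,q)\qquad\text{as }(\epsilon,s)\to(0,q)\text{ with }\epsilon\ge0,\ s\le q.
\end{equation}
We take this limit in two ways.

First set $s=q$ and $F(\epsilon)=\EE[Y_\epsilon^q]$. This is finite for $\epsilon>0$ and bounded on $[\frac12,1]$, by \eqref{eq:k} and Lemma \ref{lem:GMC}. Lemma \ref{lem:Y}(i) with $\lambda=\frac12$ gives $\EE[(Y'_\epsilon)^q]=F(2\epsilon)$ for $\epsilon\le\frac12$. Choosing $n$ with $2^n\epsilon\in(\frac12,1]$, we obtain
\[
F(\epsilon)=F(2^n\epsilon)+\sum_{j=0}^{n-1}\Delta(2^j\epsilon,q)=\Big(\frac{\kappa}{\log2}+o(1)\Big)\log\frac1\epsilon.
\]
The same asymptotics hold for $\EE[Y_\epsilon(r)^q]$, which equals $F(\epsilon/(4r))$ when $\epsilon\le4r$.

Now set $\epsilon=0$ and let $s\uparrow q$. Lemma \ref{lem:Y}(i) gives
\[
\Delta(0,s)=\Big(1-2^{-\frac{\gamma^2}2s(q-s)}\Big)\EE[Y_0^s]
=(1+o(1))\,\frac{\gamma^2}2\,q\log2\cdot(q-s)\EE[Y_0^s].
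\]
By \eqref{eq:cont}, the limit $L$ exists and $\kappa/\log2=\frac{\gamma^2}2qL$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
The covariance of $X_\epsilon$ is
\begin{equation}\label{eq:cov}
K_\epsilon(x,y)=\iint\big[-\log|x-y-\epsilon(a-b)|+f(x-\epsilon a,y-\epsilon b)\big]\nu(a)\nu(b)\,da\,db,
\end{equation}
where the integral is restricted to $x-\epsilon a,\ y-\epsilon b\in D$. For $|x-y|\le\frac14$ and $\epsilon\le1$, the logarithmic term is positive on the support of $\nu\otimes\nu$. Hence
\begin{equation}\label{eq:upper}
K_\epsilon(x,y)\le k_\epsilon(x-y)+C\qquad\text{for }x,y\in D\text{ with }|x-y|\le\tfrac14.
\end{equation}

\paragraph{Step 1: reduction to compact support.}
Let $S\subset D$ be a Borel set contained in a ball of radius $\frac18$, which we may centre at the origin. Lemma \ref{lem:Kahane} with \eqref{eq:upper}, followed by Lemma \ref{lem:CM}, gives
\[
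\EE[M_\epsilon(S)^p]\le C\,\EE[\Mb_\epsilon(S)^p]\le C\,|S|\,\EE[Y_\epsilon^q].
\]
Cover $D$ by finitely many such balls. By Minkowski's inequality and Proposition \ref{prop:exact},
\[
\limsup_{\epsilon\to0^+}\frac{\EE[M_\epsilon(S)^p]}{\log(1/\epsilon)}\le C\,|S|\qquad\text{for every Borel set }S\subset D.
\]
Now choose $g_n\in C_c(D)$ with $0\le g_n\le g$ and $g_n=g$ outside a set $S_n$, where $|S_n|\to0$. The $L^p$-norms of $M_\epsilon(g)$ and $M_\epsilon(g_n)$ differ by at most $\|g\|_\infty\|M_\epsilon(S_n)\|_p$. It is therefore enough to prove \eqref{eq:main} when $g$ has compact support $S\subset D$.

\paragraph{Step 2: comparison with the exact field.}
By Lemma \ref{lem:CM},
\begin{equation}\label{eq:root}
\EE[M_\epsilon(g)^p]=\int_Sg(u)\,\EE[I(u)^q]\,du,
\qquad
I(u)=\int_Dg(x)e^{\gamma^2K_\epsilon(u,x)}M_\epsilon(dx).
\end{equation}
Fix $\delta>0$. By \eqref{eq:cov} and uniform continuity, there is $r\le\frac14$ with $2r<\mathrm{dist}(S,\partial D)$ such that
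\begin{equation}\label{eq:local}
|g(x)-g(u)|\le\delta,\qquad|K_\epsilon(x,y)-k_\epsilon(x-y)-f(u,u)|\le\delta
\end{equation}
for all $u\in S$, $x,y\in B(u,r)$ and $\epsilon\le r$. Write $I(u)=\Iin(u)+\Iout(u)$ for the integrals over $B(u,r)$ and over its complement. Since $\Iout(u)\le C_rM_\epsilon(S)$, its $q$-th moment is bounded in $u$ and $\epsilon$. Lemma \ref{lem:ineq}(i) then gives
\begin{equation}\label{eq:split}
\EE[\Iin(u)^q]\le\EE[I(u)^q]\le(1+\delta)\,\EE[\Iin(u)^q]+C_{\delta,r}.
\end{equation}

In $\Iin(u)$, use \eqref{eq:local} to bound the weight above and below by
\[
(g(u)\pm\delta)_+\;e^{\gamma^2(f(u,u)\pm\delta)}\,e^{\gamma^2k_\epsilon(x-u)}.
\]
Then compare $X_\epsilon$ with $\Xb_\epsilon(\cdot-u)$ on $B(u,r)$, applying Lemma \ref{lem:Kahane} with $c=f(u,u)$ and $s=q$. As $\gamma^2q+\frac{\gamma^2}2q(q-1)=dq$, we find that $\EE[\Iin(u)^q]$ lies between the two numbers
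\[
(g(u)\pm\delta)_+^q\;e^{dqf(u,u)\pm C\delta}\,\EE[Y_\epsilon(r)^q],
\]
with $C$ depending only on $\gamma$ and $d$. Insert these bounds and \eqref{eq:split} into \eqref{eq:root}, and divide by $\log(1/\epsilon)$. Let $\epsilon\to0^+$ using Proposition \ref{prop:exact}, and then let $\delta\to0^+$. This gives
\[
\lim_{\epsilon\to0^+}\frac{\EE[M_\epsilon(g)^p]}{\log(1/\epsilon)}=\frac{\gamma^2}2\,qL\int_De^{dqf(u,u)}g(u)^p\,du.
\]
Since $L=q\Cb$ by \eqref{eq:residue}, the theorem is proved. \qed

\subsection{Other regularisations: proof of Corollary \ref{cor:main}}
We interpolate as in \cite{KW2022}, but use H\"older's inequality in place of the two-point estimate proved there. Condition (a) implies \eqref{eq:upper} for small $\epsilon$. By Step 1 we may therefore assume that $g$ is non-zero with compact support $S\subset D$.

Let $\widetilde X_\epsilon$ be an independent copy of $X*\nu_\epsilon$. Its covariance $\widetilde K_\epsilon$ also satisfies (a) and (b) on $S$. Let $M^t$ be the chaos measure of $\sqrt t\,\widetilde X_\epsilon+\sqrt{1-t}\,X_\epsilon$, and put $\varphi(t)=\EE[M^t(g)^p]$. The covariances of these fields on $S$ are uniformly within $C$ of $k_\epsilon$. Hence $\varphi(t)\le C\log(1/\epsilon)$, by Lemma \ref{lem:Kahane} and Theorem \ref{theo:main}. Kahane's interpolation formula \cite{Kah1985} reads
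\[
\varphi'(t)=\frac{\gamma^2pq}2\,\EE\left[M^t(g)^{q-1}\iint(\widetilde K_\epsilon-K_\epsilon)(u,x)\,g(u)g(x)\,M^t(du)M^t(dx)\right].
\]
It applies also when $q<1$, since $M^t(g)$ has all negative moments by Jensen's inequality.

Fix $\delta\in(0,1)$ and put $r=\epsilon^{1-\delta}$. By (b), the pairs with $|x-u|\ge r$ contribute $o(1)\varphi(t)$. Define $I$ and $\Iin$ as in Step 2, for the interpolated field and this $r$, and let $\theta=\min(1,q)$. Since $\Iin\le I$, we have $\Iin I^{q-1}\le(\Iin)^\theta I^{q-\theta}$. By Lemma \ref{lem:CM} and H\"older's inequality, the remaining pairs contribute at most
\[
C\int_Sg(u)\,\EE[\Iin(u)I(u)^{q-1}]\,du
\le C\left(\int_Sg(u)\,\EE[\Iin(u)^q]\,du\right)^{\theta/q}\varphi(t)^{1-\theta/q}.
\]
By Lemma \ref{lem:Kahane}, scaling and Proposition \ref{prop:exact}, for small $\epsilon$,
\[
\EE[\Iin(u)^q]\le C\,\EE[Y_\epsilon(r)^q]=C\,F(\epsilon^\delta/4)\le C\delta\log(1/\epsilon),
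\]
with $C$ independent of $\delta$, $t$ and $u$. Thus $|\varphi(1)-\varphi(0)|\le(C\delta^{\theta/q}+o(1))\log(1/\epsilon)$. Letting $\delta\to0^+$ completes the proof. \qed

\appendix
\section{The constant from exact moment formulae}\label{app:residue}
We show that the limit $L$ in Proposition \ref{prop:exact} equals $q\Cb$, using only exact formulae for moments of order below the critical one.

By Lemma \ref{lem:Y}(i), $(q-s)\EE[Y_0(r)^s]\to L$ for every $r\le\frac14$. Lemma \ref{lem:ineq}(i) therefore gives
\begin{equation}\label{eq:criterion}
\lim_{s\uparrow q}\,(q-s)\EE[Z_s^s]=L
\end{equation}
for any variables $Z_s$ with the following property. For each small $r$, we can write $Z_s$ as a sum of two non-negative terms such that, uniformly for $s$ close to $q$, the first has $s$-th moment $(1+O(r))\EE[Y_0(r)^s]$ and the second has bounded $s$-th moment.

\paragraph{Dimension one.}
Let $M^\circ$ be the GMC on $(-\pi,\pi]$ of the field with covariance $-\log|e^{i\theta}-e^{i\phi}|$. In this normalisation, the Fyodorov--Bouchaud formula \cite[Theorem 1.1]{Re2020} states that
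\[
\EE\big[M^\circ((-\pi,\pi])^{s+1}\big]=\frac{(2\pi)^{s+1}\,\Gamma\big((q-s)/p\big)}{\Gamma(1-1/p)^{s+1}},\qquad s<q.
\]
Lemmas \ref{lem:CM} and \ref{lem:Kahane} remain valid for limiting chaos measures \cite[Chapter 3]{BP}. By the first of them and rotation invariance, the left-hand side equals $2\pi\EE[Z^s]$, where $Z=\int|e^{i\theta}-1|^{-\gamma^2}M^\circ(d\theta)$.

Split this integral at $|\theta|=r$. On $(-r,r)$ the covariance is $-\log|\theta-\phi|+O(r)$ and the weight is $(1+O(r))|\theta|^{-\gamma^2}$. The rest of $Z$ is at most $C_r$ times the total mass. So \eqref{eq:criterion} applies, by Lemma \ref{lem:Kahane}, and gives
\[
L=\frac{p\,(2\pi)^q}{\Gamma(1-1/p)^p}=q\,\overline C_{\gamma,1}.
\]

\paragraph{Dimension two.}
Let $Q=\frac\gamma2+\frac2\gamma$ and $|x|_+=|x|\vee1$. Let $M^{\CC}$ be the GMC of the field on $\CC$ with covariance $-\log|x-y|+\log|x|_++\log|y|_+$, which is exact on $B_1$. For $\bar\alpha=\alpha_1+\alpha_2+\alpha_3$, put
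\[
Z(\alpha_1,\alpha_2,\alpha_3)=\int_{\CC}\frac{|x|_+^{\gamma\bar\alpha-4}}{|x|^{\gamma\alpha_1}|x-1|^{\gamma\alpha_2}}\,M^{\CC}(dx),
\qquad s=\frac{2Q-\bar\alpha}\gamma.
\]
Suppose that $0<s<p$ and that $s<\frac2\gamma(Q-\alpha_j)$ for each $j$. Then this variable has a finite $s$-th moment. For non-integer $s$, the DOZZ formula \cite[Sections 1.2 and 2]{KRV2020} states that
\[
\frac2\gamma\,\Gamma(-s)\,\EE[Z(\alpha_1,\alpha_2,\alpha_3)^s]
=\Big(\pi\ell(\tfrac{\gamma^2}4)(\tfrac\gamma2)^{2-\frac{\gamma^2}2}\Big)^s
\frac{\Upsilon'(0)}{\Upsilon(-\frac{\gamma s}2)}\prod_{j=1}^3\frac{\Upsilon(\alpha_j)}{\Upsilon(\frac{\bar\alpha}2-\alpha_j)}.
\]
Here $\Upsilon=\Upsilon_{\gamma/2}$ is entire, has a simple zero at $0$, is positive on $(0,Q)$, and satisfies
\[
\Upsilon(z+\tfrac\gamma2)=\ell(\tfrac{\gamma z}2)(\tfrac\gamma2)^{1-\gamma z}\Upsilon(z),
\qquad
\Upsilon(z+\tfrac2\gamma)=\ell(\tfrac{2z}\gamma)(\tfrac\gamma2)^{\frac{4z}\gamma-1}\Upsilon(z).
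\]

For $s$ slightly below $q$, take $\alpha=\frac\gamma2(1+q-s)$ and $Z_s=Z(\gamma,\alpha,\alpha)$. These weights are admissible and have exponent $s$. The part of $Z_s$ over $B_r$ is $(1+O(r))Y_0(r)$. Once $\alpha\le\frac{2\gamma}3$, the rest is at most $C_rZ(\frac{2\gamma}3,\frac{2\gamma}3,\frac{2\gamma}3)$, because $|x-1|\le2|x|_+$. These last weights are admissible with exponent $q$, so the bound has a finite $q$-th moment. Thus \eqref{eq:criterion} applies.

The DOZZ formula now reads
\[
\EE[Z_s^s]=\Big(\pi\ell(\tfrac{\gamma^2}4)(\tfrac\gamma2)^{2-\frac{\gamma^2}2}\Big)^s\cdot
\frac{\frac\gamma2\Upsilon'(0)}{\Upsilon(\frac\gamma2(q-s))}\cdot
\frac{\Upsilon(\alpha)^2}{\Upsilon(\frac\gamma2)^2}\cdot
\frac{\Upsilon(\gamma)}{\Gamma(-s)\Upsilon(-\frac{\gamma s}2)}.
\]
As $s\uparrow q$, the second factor is asymptotic to $1/(q-s)$ and the third tends to $1$. For the fourth, the shift relations give $\Upsilon(\gamma)=\ell(\frac{\gamma^2}4)(\frac\gamma2)^{1-\gamma^2/2}\Upsilon(\frac\gamma2)$ and
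\[
\Gamma(-s)\Upsilon(-\tfrac{\gamma s}2)=\Gamma(1+s)(\tfrac\gamma2)^{2s+1}\Upsilon(\tfrac2\gamma-\tfrac{\gamma s}2)
\longrightarrow\Gamma(p)(\tfrac\gamma2)^{2q+1}\Upsilon(\tfrac\gamma2).
\]
The powers of $\frac\gamma2$ combine to $(\frac\gamma2)^{-2}=p$, and so
\[
L=\frac{p\,\pi^q\,\ell(\frac{\gamma^2}4)^p}{\Gamma(p)}=q\,\overline C_{\gamma,2}.
\]
The last equality uses $\Gamma(\frac{\gamma^2}4-1)=-\frac pq\Gamma(\frac{\gamma^2}4)$ and $\Gamma(p)=q\Gamma(q)$.

\end{document}
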